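# Rigidity of tensor products of cones, and reversible dynamics in maximally non-local theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every linear isomorphism between minimal, or between maximal, tensor products of irreducible finite-dimensional cones is a regrouping of tensor factors. No polyhedrality or symmetry is assumed. This determines the reversible dynamics of every finite-dimensional maximally non-local probabilistic theory. It settles two conjectures of Al-Safi and Richens (2015), giving the exact condition under which each holds. For minimal products the rigidity persists for isomorphisms of face lattices. We deduce the combinatorial symmetry groups of Bell and no-signalling polytopes, and we prove a parallel theorem for isometries of finite-dimensional normed spaces.

## 1. Introduction

### The problem

A *cone* is a nonzero closed pointed convex cone spanning a finite-dimensional real vector space. Put

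$$C\otimes_{\min}D=\operatorname{cone}\{c\otimes d: c\in C,\ d\in D\},\qquad C\otimes_{\max}D=(C^*\otimes_{\min}D^*)^*.$$

The symbol $\boxtimes$ denotes a fixed one of these products. A cone is *irreducible* if it is not a direct sum of two cones. Every cone is uniquely a direct sum of irreducible cones, its *sectors*.

A *system* is a cone $K$ with a *unit* $u$, a functional strictly positive on $K\setminus\{0\}$. Its *states* are the points of $K$ with $u=1$, and the extreme states are *pure*. It is *classical* if $K$ is simplicial. Isomorphisms of systems are linear isomorphisms of cones that respect the units. Automorphisms are called *reversible transformations*.

The *composite* $K_1\boxtimes\dots\boxtimes K_N$ has unit $u_1\otimes\dots\otimes u_N$. It is *maximally non-local* if $\boxtimes=\otimes_{\max}$. Mixtures of product states are *separable*, and all other states are *entangled*. An isomorphism of products is *trivial* if it is a tensor product of isomorphisms of the factors followed by a reordering.

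Al-Safi and Short [AS] asked for the reversible dynamics of general maximal tensor products. Al-Safi and Richens [AR] stated two conjectures.

> **Conjecture 1.** All reversible transformations in a max tensor product of irreducible systems are trivial.
>
> **Conjecture 2.** There is no reversible entanglement generation in maximally non-local systems.

### Previous results

For maximal products, triviality was proved for:

- identical non-classical "boxworld" systems, whose state spaces are products of simplices [GMCD];
- arbitrary non-classical boxworld systems [AS];
- non-classical dichotomic systems, and identical regular odd polygons other than triangles [AR].

For minimal products it was proved for quantum systems [FLPS]. For general irreducible systems it was proved under the extra assumption that the transformation is "locally reversible" [RSA]. That paper also notes that swapping part of a composite system gives a nontrivial map.

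The recent preprint [LG] proves unique tensor factorization for connected simple matroids using "linking graphs", and applies it to automorphism groups of represented tensor products. The rays of a polyhedral cone form a finite matroid, so I do not claim the polyhedral case of Theorem 1 as essentially new. Theorems 1 and 2 cover all cones. Theorem 3 concerns maps that need not preserve the matroid, even for polyhedral cones: a regular and a generic octahedron have the same face lattice but different matroids.

### Results

In Theorem 1, the objects are either all cones or all systems. An object is *prime* if it is irreducible, has dimension greater than 1, and is not isomorphic to a $\boxtimes$-product of two objects of dimension greater than 1.

**Theorem 1 (regrouping).** Let $C_1,\dots,C_m,D_1,\dots,D_n$ be irreducible, and let $T:\boxtimes_iC_i\to\boxtimes_jD_j$ be an isomorphism. There are irreducible objects $E_{ij}$ and isomorphisms

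$$a_i:\boxtimes_jE_{ij}\to C_i,\qquad b_j:\boxtimes_iE_{ij}\to D_j$$

such that $T\circ\bigotimes_i a_i=(\bigotimes_j b_j)\circ\tau$, where $\tau$ reorders the factors $E_{ij}$.

Consequently, irreducible objects factor uniquely into primes, and every isomorphism between products of primes is trivial. For arbitrary objects, $C\boxtimes E\cong D\boxtimes E$ implies $C\cong D$.

Now let $K=K_1\boxtimes\dots\boxtimes K_N$ be a composite of arbitrary systems. Each sector of $K$ is a product of sectors of the $K_i$ (see Section 5). It is therefore a product of primes, each *held* by one of the $N$ parties. A *matching* is a bijection between the prime factors of two sectors of $K$, possibly the same sector, that pairs isomorphic primes.

**Theorem 2 (dynamics).** The reversible transformations of $K$ are exactly the maps that permute the sectors and act on each by a matching together with isomorphisms of the matched primes. Moreover:

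**(a)** Suppose the $K_i$ are irreducible. All reversible transformations are trivial if and only if any two distinct parties with a common prime factor are both prime. In particular, Conjecture 1 holds whenever no $K_i$ is itself a composite.

**(b)** Let $\boxtimes=\otimes_{\max}$. Some reversible transformation maps a separable state to an entangled one if and only if some matching sends two primes held by one party to two different parties. In particular, Conjecture 2 holds whenever no sector of any $K_i$ is a composite.

**(c)** Let $\boxtimes=\otimes_{\max}$. The identity component of the group of reversible transformations never creates entanglement. If at least two of the $K_i$ are non-classical, the whole group is not transitive on pure states.

Read literally, both conjectures fail because of partial swaps. If $Q$ is the system with a square state space, take $K_1=K_2=Q\otimes_{\max}Q$. The content of Theorem 2 is that moving whole prime factors is the *only* way either conjecture can fail.

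Call an irreducible cone of dimension greater than 1 *combinatorially prime* if its face lattice is not that of a minimal product of two cones of dimension greater than 1.

**Theorem 3 (face lattices).** Let $C_1,\dots,C_m,D_1,\dots,D_n$ be irreducible cones, with sets of extreme rays $X_i$ and $Y_j$. Let $\Phi$ be an isomorphism from the face lattice of the minimal product of the $C_i$ to that of the $D_j$. There are bijections $X_i\cong\prod_jZ_{ij}$ and $Y_j\cong\prod_iZ_{ij}$ under which $\Phi$ acts on extreme rays by reordering coordinates.

If all the factors are combinatorially prime, then $m=n$, and $\Phi$ acts by a permutation $\sigma$ of the factors together with isomorphisms from the face lattice of $C_i$ to that of $D_{\sigma(i)}$.

For polyhedral cones, duality gives the corresponding statement for maximal products and their facets.

**Corollary 4.** Consider a Bell scenario in which every party has at least two measurements, each with at least two outcomes. Every combinatorial automorphism of the local polytope, or of the no-signalling polytope, is a relabelling of parties, measurements and outcomes.

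For *linear* symmetries of the no-signalling polytope, this is the theorem of [GMCD, AS].

**Theorem 5.** Theorem 1 holds for nonzero finite-dimensional real or complex normed spaces and linear isometries, in two versions:

- for the projective product $\otimes_\pi$, where "irreducible" means not an $\ell_1$-sum;
- for the injective product $\otimes_\varepsilon$, where "irreducible" means not an $\ell_\infty$-sum.

In particular, this applies to all operator norms, since $L(X,Y)=X^*\otimes_\varepsilon Y$. Jarosz [J] obtained a description of isometries and a cancellation theorem for real injective products in any dimension, when one factor on each side has strictly convex dual. Theorem 5 removes that hypothesis in finite dimension.

### Method

The method resembles the idea Dokuchaev, Mandel and Plakhotnyk [DMP] used for the cone of quasi-semimetrics. They avoid describing its face lattice. Instead, they single out a small family of faces by an extremal incidence property, and read the symmetries off a graph built from that family.

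Here one extremal family does not suffice, so we iterate. At each step we take the faces generated by the fewest rays that link previously unlinked rays. In a minimal tensor product, these faces vary in only one factor, so the resulting graph is a Cartesian product. Hamming adjacency and an induction on the number of outcomes play a related role for boxworld in [GMCD, AS].

## 2. Configurations and faces

A *configuration* is a nonempty, possibly infinite, set $X$ of lines spanning a finite-dimensional real or complex vector space. We call the lines *points*. We fix a nonzero vector on each and denote it by the same letter. The product $X\times Y$ is the configuration of all $x\otimes y$.

An equivalence relation on $X$ *splits* $Z\subseteq X$ if, in every linear relation $\sum_{z\in Z}c_zz=0$, the partial sum over each class vanishes. A *circuit* is a minimal dependent set. The *components* of $Z$ are the classes of the finest equivalence relation on $Z$ that puts each circuit of $Z$ in one class.

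Every linear relation on $Z$ is a sum of relations supported on circuits in $Z$. Hence an equivalence relation splits $Z$ exactly when each component of $Z$ lies in one class. In particular, two points lie in different components exactly when they are separated by a partition $Z=Z_1\sqcup Z_2$ with

$$\operatorname{span}Z=\operatorname{span}Z_1\oplus\operatorname{span}Z_2. \tag{1}$$

We call $X$ *connected* if it has one component.

The extreme rays of a cone $C$, with representatives in $C$, form a configuration $X$. Its components generate the sectors of $C$. Call a subset of $X$ *closed* if it is the set of extreme rays of a face. For finite $S\subseteq X$, let $\operatorname{cl}(S)$ be the smallest closed set containing $S$. Thus $z\in\operatorname{cl}(S)$ exactly when $\sum_{s\in S}s-\varepsilon z\in C$ for some $\varepsilon>0$.

The next lemma belongs to the known theory of faces of minimal products; see [vD].

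**Lemma 6.** Let $C,D$ be cones with sets of extreme rays $X,Y$. If $A,B$ are faces of $C,D$, then $A\otimes_{\min}B$ is a face of $C\otimes_{\min}D$. The extreme rays of $C\otimes_{\min}D$ form the configuration $X\times Y$. The following properties hold, as do their mirror images.

**(P1)** $\operatorname{cl}(S\times\{y\})=\operatorname{cl}(S)\times\{y\}$ for finite $S\subseteq X$.

**(P2)** Let $S\subseteq X\times Y$ be finite, let $y_0\in Y$, and put
$$S_0=\{x:(x,y)\in S\text{ for some }y\ne y_0\}.$$
If $(x,y)\in\operatorname{cl}(S)$ and $y\neq y_0$, then $x\in\operatorname{cl}(S_0)$.

*Proof.* Take strictly positive functionals $f,g$ on $C,D$. Then

$$A\otimes_{\min}B=\{t\in C\otimes_{\min}D:(\mathrm{id}\otimes g)t\in A,\ (f\otimes\mathrm{id})t\in B\},$$

which is a face. In particular, the rays $x\otimes y$ are extreme. They generate the cone, so there are no others. Property (P1) follows because $C\otimes y$ is a face isomorphic to $C$.

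For (P2), let $A$ be the face generated by $S_0$, and suppose $x\notin A$. Write

$$\sum_{s\in S}s=\varepsilon\,x\otimes y+\sum_lc_l\otimes d_l,\qquad \varepsilon>0,\quad c_l\in C,\quad d_l\in D.$$

Reduce the first factor modulo $\operatorname{span}A$ and the second modulo $\mathbb Ry_0$. Every $s\in S$ maps to zero, so

$$0=\varepsilon\,\bar x\otimes\bar y+\sum_l\bar c_l\otimes\bar d_l .$$

Since $A$ is a face, $C\cap\operatorname{span}A=A$. Hence $\bar x\ne0$, and no convex combination of the nonzero vectors among $\bar x,\bar c_l$ vanishes. There are finitely many of these vectors, so some functional $f'$ is positive on all of them. Choose $g'$ in the same way for $\bar y,\bar d_l$. Applying $f'\otimes g'$ gives $0>0$, a contradiction. ∎

**Lemma 7.** Let $Z=Z_1\sqcup Z_2$ be the set of extreme rays of a face $F$. Then (1) holds if and only if $Z_1,Z_2$ are closed and $G_1\cup G_2$ is closed for all closed $G_i\subseteq Z_i$. Consequently, isomorphisms of face lattices preserve the components of every closed set.

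*Proof.* The faces of a direct sum are the direct sums of faces. This gives one direction.

Conversely, let $F_i$ be the face generated by $Z_i$, so that $F=F_1+F_2$. Suppose $0\neq v\in\operatorname{span}F_1\cap\operatorname{span}F_2$. Choose relative interior points $a\in F_1$ and $b\in F_2$. Then $a+b$ is in the relative interior of $F$.

The set of $t$ with $a+tv\in F_1$ and $b-tv\in F_2$ is a nonempty closed interval. It is not $\mathbb R$, since $F_1$ is pointed. At an endpoint, one of the two vectors lies in a proper face of its cone, say $a+tv\in G\subsetneq F_1$. Then $a+b\in G+F_2$, which by hypothesis is a proper face of $F$. This is a contradiction. ∎

## 3. A canonical graph

We treat two settings at once.

- **(F)** $X$ is the set of extreme rays of a cone, and $\operatorname{cl}$ is as above. Products are minimal tensor products.
- **(L)** $X$ is any configuration, and $\operatorname{cl}(S)=S$.

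Properties (P1) and (P2) hold in both. For finite $X$, setting (L) should be compared with the linking graphs of [LG].

Let $\sim_k$ be the finest equivalence relation on $X$ such that every component of $\operatorname{cl}(S)$ lies in one class whenever $|S|\le k$. Thus $\sim_0$ is equality, and

$$\sim_k\text{ splits }\operatorname{cl}(S)\quad\text{whenever }|S|\le k. \tag{2}$$

For $k\geq1$, call $\{x,x'\}$ an *edge of level $k$* if $x\not\sim_{k-1}x'$ and $x,x'$ lie in one component of some $\operatorname{cl}(S)$ with $|S|\le k$. Let $\Gamma(X)$ be the graph on $X$ with the edges of all levels. By induction, $\sim_k$ is generated by the edges of level at most $k$.

Every edge lies in a component of $X$, and every circuit $S$ lies in a class of $\sim_{|S|}$. So $\Gamma(X)$ is connected if and only if $X$ is.

In setting (L), linear isomorphisms of configurations preserve $\Gamma$. In setting (F), isomorphisms of face lattices preserve $\Gamma$, by Lemma 7.

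Recall that two vertices of a Cartesian product $G\,\square\,H$ are adjacent if they agree in one coordinate and are adjacent in the other.

**Proposition 8.** In both settings, $\Gamma(X\times Y)=\Gamma(X)\,\square\,\Gamma(Y)$. In particular, $X\times Y$ is connected if and only if $X$ and $Y$ are.

*Proof.* We show by induction on $k$ that the edges of level $k$ in $X\times Y$ are exactly the pairs that agree in one coordinate and form an edge of level $k$ in the other. Assume this for all smaller levels. Then

$$(x,y)\sim_{k-1}(x',y')\iff x\sim_{k-1}x'\ \text{ and }\ y\sim_{k-1}y'. \tag{3}$$

Let $S\subseteq X\times Y$ with $1\le |S|\le k$.

*Claim. If $S$ has two different second coordinates $y_1,y_2$, then the partition into the sets $P\times Y$, with $P$ a $\sim_{k-1}$-class of $X$, splits $\operatorname{cl}(S)$.*

Take a linear relation $\sum c_{xy}\,x\otimes y=0$ on $\operatorname{cl}(S)$. Let $t_P$ be its partial sum over $x\in P$. Let $g$ be any functional with $g(y_1)=0$. Then

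$$\sum c_{xy}\,g(y)\,x=0.$$

By (P2), this relation is supported on $\operatorname{cl}(S_1)$, where

$$S_1=\{x:(x,y)\in S\text{ for some }y\neq y_1\}.$$

Since $y_1$ occurs in $S$, we have $|S_1|\le k-1$. By (2), $(\mathrm{id}\otimes g)t_P=0$.

The same holds whenever $g(y_2)=0$. The annihilators of $y_1$ and $y_2$ are distinct hyperplanes, so together they span the dual space. Hence $t_P=0$, which proves the claim.

Suppose neither coordinate is constant on $S$. By the claim, its mirror image and (3), each component of $\operatorname{cl}(S)$ lies in one $\sim_{k-1}$-class. So $S$ produces no edge of level $k$.

Suppose instead that $S=S'\times\{y\}$. By (P1) and (3), the edges of level $k$ produced by $S$ are exactly the copies in $X\times\{y\}$ of those produced by $S'$. The case of a constant first coordinate is symmetric. ∎

Studying how relations among product tensors split was suggested by the work of Lovitz and Petrov [LP].

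## 4. Common refinement and the proof of Theorem 3

The next lemma is the refinement property behind the Sabidussi–Vizing theorem; see [HIK]. We include a proof because our graphs may be infinite.

Suppose a connected graph has two decompositions

$$G=G_1\,\square\cdots\square\,G_m=H_1\,\square\cdots\square\,H_n .$$

Fix a vertex $o$. Let $L_i$ be the set of vertices that differ from $o$ at most in the $G_i$-coordinate. Let $p_i:G\to L_i$ reset all other $G$-coordinates to those of $o$. Define $M_j$ and $q_j$ in the same way from the $H_j$. Put $Z_{ij}=L_i\cap M_j$.

**Lemma 9.** We have $p_iq_j=q_jp_i$, and

$$L_i=\{z:q_jz\in Z_{ij}\text{ for all }j\},\qquad M_j=\{z:p_iz\in Z_{ij}\text{ for all }i\}. \tag{4}$$

Hence $z\mapsto(p_iq_jz)_{ij}$ is a bijection $G\to\prod_{i,j}Z_{ij}$. Its $i$th row encodes $p_iz$ and its $j$th column encodes $q_jz$.

*Proof.* Distance in a Cartesian product is the sum of the coordinate distances. So $L_i$ contains every shortest path between two of its vertices.

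Let $z,z'\in L_i$. A vertex that takes each $H$-coordinate from either $z$ or $z'$ lies on a shortest path between them, and hence in $L_i$. Therefore $L_i$ is the product of its projections to the $H_j$. As $o\in L_i$, we get $q_j(L_i)=Z_{ij}$. This proves the first half of (4), and the second half is symmetric.

By (4), $p_iq_jz\in Z_{ij}$. For every $w\in Z_{ij}$,

$$d(z,w)=d(z,q_jz)+d(q_jz,p_iq_jz)+d(p_iq_jz,w).$$

So $p_iq_jz$ is the unique point of $Z_{ij}$ nearest to $z$. By symmetry, so is $q_jp_iz$. ∎

**Proof of Theorem 3.** Identify the two sets of extreme rays through $\Phi$. Proposition 8, in setting (F), gives two Cartesian decompositions of one connected graph. Lemma 9 then gives the first assertion.

The sets $L_i$ and $M_j$ are closed, and correspond to faces isomorphic to $C_i$ and $D_j$. So $Z_{ij}$ is closed, and corresponds to a face $F_{ij}$ of $D_j$. By (4), $C_i$ has the same face lattice as $F_{i1}\otimes_{\min}\dots\otimes_{\min}F_{in}$.

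If $C_i$ is combinatorially prime, exactly one set in row $i$ of $(Z_{ij})$ has more than one element. Call it $Z_{i\sigma(i)}$. The same argument applies to columns, so $\sigma$ is a bijection. By (4), $L_i=M_{\sigma(i)}$. The commuting projections $p_i$ and $q_{\sigma(i)}$ have the same image, so they are equal. Thus the $\sigma(i)$th coordinate of the image of a ray depends only on its $i$th coordinate, through the restriction of $\Phi$ to the face with ray set $L_i$. ∎

## 5. Linear isomorphisms

### Configurations

Let $X_i$ and $Y_j$ be connected configurations in spaces $V_i$ and $W_j$. Let $T:\bigotimes_i V_i\to\bigotimes_j W_j$ be a linear bijection carrying $\prod_i X_i$ onto $\prod_j Y_j$. Use $T$ to identify both tensor products with one space $V$, and write

$$\mu:V_1\times\dots\times V_m\to V,\qquad \nu:W_1\times\dots\times W_n\to V$$

for the two tensor multiplications.

Choose nonzero vectors $o_i,o'_j$ on points of $X_i,Y_j$ with

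$$o:=\mu(o_1,\dots,o_m)=\nu(o'_1,\dots,o'_n).$$

Embed $V_i$ in $V$ by putting the $o_k$ in the other slots of $\mu$. Embed $W_j$ likewise, using $\nu$. Every $o_i$ and $o'_j$ is then identified with $o$.

Apply Proposition 8, in setting (L), and Lemma 9. Under our embeddings, $X_i=L_i$ and $Y_j=M_j$. Put $U_{ij}=\operatorname{span}Z_{ij}\subseteq V_i\cap W_j$. For $v_{ij}\in U_{ij}$ define

$$a_i\Big(\bigotimes_jv_{ij}\Big)=\nu(v_{i1},\dots,v_{in}),\qquad b_j\Big(\bigotimes_iv_{ij}\Big)=\mu(v_{1j},\dots,v_{mj}).$$

**Proposition 10.** The map $a_i$ is a linear isomorphism $\bigotimes_jU_{ij}\to V_i$ carrying $\prod_jZ_{ij}$ onto $X_i$. The analogous statement holds for $b_j$. Each $Z_{ij}$ is connected, and $T\circ\bigotimes_i a_i=(\bigotimes_j b_j)\circ\tau$.

*Proof.* The map $a_i$ is a restriction of the isomorphism $\bigotimes_j W_j\to V$, so it is injective. By (4), it carries $\prod_jZ_{ij}$ onto $L_i$, which spans $V_i$. The same argument applies to $b_j$. The $Z_{ij}$ are connected by Proposition 8.

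Regard $\bigotimes_i a_i$ and $(\bigotimes_j b_j)\circ\tau$ as isomorphisms $A,B:\bigotimes_{i,j}U_{ij}\to V$. The map $A$ sends the point $(z_{ij})$ to the unique point $z$ with $q_jp_iz=z_{ij}$ for all $i,j$. The map $B$ sends it to the unique point with $p_iq_jz=z_{ij}$ for all $i,j$. By Lemma 9, these points coincide.

So every point of $\prod_i X_i$ is an eigenline of $BA^{-1}$. Eigenspaces are independent, so the partition by eigenvalue splits $\prod_i X_i$. This configuration is connected, hence $BA^{-1}$ is a scalar. Both $A$ and $B$ send $o\otimes\dots\otimes o$ to $o$, so the scalar is 1. ∎

### Proof of Theorem 1

*Cones, minimal product.* Apply Proposition 10 to the extreme rays, choosing $o_i\in C_i$ and $o'_j\in D_j$. Our embeddings make $C_i$ and $D_j$ faces of the common product cone. Put $E_{ij}=C_i\cap D_j$. This is a face with ray set $Z_{ij}$, so it is irreducible. The map $a_i$ sends products of extreme vectors of the $E_{ij}$ to extreme vectors of $C_i$, and it reaches every extreme ray. So it is an isomorphism of cones, and so is $b_j$.

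*Cones, maximal product.* A cone is irreducible exactly when its dual is. Apply the previous case to the inverse transpose of $T$, and take inverse transposes in the conclusion.

*Systems.* Take $E_{ij},a_i,b_j$ for the underlying cones. Let $w_i$ and $w'_j$ be the pullbacks of the units of $C_i$ and $D_j$ by $a_i$ and $b_j$. Since $T$ respects units,

$$\prod_iw_i\Big(\bigotimes_jv_{ij}\Big)=\prod_jw'_j\Big(\bigotimes_iv_{ij}\Big).$$

Fix nonzero $v_{kj}\in E_{kj}$ for all $k\neq i$ and all $j$. The identity then shows that $w_i=\bigotimes_ju_{ij}$, for strictly positive functionals $u_{ij}$ on $E_{ij}$. Substituting back gives $w'_j=\lambda_j\bigotimes_iu_{ij}$, with $\lambda_j>0$ and $\prod_j\lambda_j=1$. Give $E_{ij}$ the unit $u_{ij}$, and replace $b_j$ by $b_j/\lambda_j$.

*Consequences.* By Proposition 8 and duality, a product is irreducible exactly when its factors are. Prime factorizations therefore exist, by induction on dimension. One-dimensional objects are empty products.

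If all $C_i$ and $D_j$ are prime, each row and each column of $(E_{ij})$ has exactly one entry of dimension greater than 1. So $T$ is trivial, and prime factorizations are unique.

Both products distribute over direct sums. Hence the sectors of a product are the products of sectors. Introduce one variable for each isomorphism class of primes. Assign to each object the sum of the monomials given by the factorizations of its sectors. This nonzero polynomial determines the object up to isomorphism, and is multiplicative under $\boxtimes$. Cancellation follows because a polynomial ring over $\mathbb Z$ is a domain. ∎

### Proof of Theorem 5

By duality it suffices to treat $\otimes_\pi$. Use the configuration of lines through the extreme points of the unit ball. Its components give the unique decomposition into irreducible $\ell_1$-summands. The product $\otimes_\pi$ distributes over $\ell_1$-sums.

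The projective unit ball is the convex hull of the tensors $x\otimes y$ with $x,y$ extreme. It is well known that all of these are extreme, and here is a proof. Suppose $x\otimes y=\sum t_l\,x_l\otimes y_l$ is a convex combination with $t_l>0$ and unit vectors $x_l,y_l$. Choose $g$ with $\|g\|=g(y)=1$. Then $x=\sum t_lg(y_l)x_l$, so $g(y_l)x_l=x$ for all $l$. Thus $x_l\otimes y_l=x\otimes y'_l$ with $\|y'_l\|=1$. Extremality of $y$ gives $y'_l=y$.

So Proposition 10 applies to any isometry. Choose $o_i,o'_j$ of norm 1, which makes the embeddings isometric. Give $U_{ij}$ the norm whose ball is the closed convex hull of the unit vectors on the points of $Z_{ij}$. The map $a_i$ sends the products of these vectors onto the extreme points of the ball of $V_i$, so it is an isometry. The same holds for $b_j$. The $U_{ij}$ are irreducible by distributivity. The consequences follow as for Theorem 1. ∎

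## 6. Reversible dynamics

We use the theorem of Aubrun, Lami, Palazuelos and Plávala [ALPP]: $C\otimes_{\min}D=C\otimes_{\max}D$ if and only if $C$ or $D$ is simplicial. Primes are not simplicial, so the maximal product of two primes has entangled states.

### Proof of Theorem 2

A reversible transformation permutes the sectors. By Theorem 1, it has the stated form on each sector. Conversely, every map of that form is reversible.

Every matching occurs in some reversible transformation. Use it on its source sector, use its inverse on the target sector if that is different, and use the identity elsewhere.

**(a)** There is only one sector. If the condition holds, every matching preserves the set of factors of each non-prime party and permutes the prime parties. The resulting transformation is trivial.

Otherwise there are $i\neq j$ with $K_i\cong P\boxtimes R$ and $K_j\cong P\boxtimes R'$, where $P$ is prime and $\dim R>1$. Swap the two copies of $P$. Give party $i$ a tensor of rank 2 in the span of $P\boxtimes R$, and give every other prime factor a nonzero vector. The swap turns this product vector into one of rank 2 between party $i$ and the rest. Trivial maps preserve product vectors, so the swap is not trivial.

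**(b)** Suppose no matching separates two primes of one party. A pure product state lies in a sector. There the factors of each party all move to a single party, so the image is again a product state. Hence separable states stay separable.

Conversely, suppose a matching separates primes $P,P'$ held by one party. Put an entangled state $\omega$ on $P\otimes_{\max}P'$, and any states on the other primes of that sector. This is a product state of the $N$ parties.

Suppose its image were separable. The target sector is a face, so a decomposition into product states would lie within it. Applying the units of all the other primes would then show that $\omega$ is separable, a contradiction.

**(c)** Let $H$ be the group of transformations that fix each sector and use the identity matching. It is compact, because automorphism groups of systems are compact. It has finite index, because there are finitely many sectors and matchings. So $H$ contains the identity component. The first argument in (b) shows that $H$ preserves separability.

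Next, products of pure states are pure in a maximal product. Indeed, suppose $x\otimes y=\omega+\omega'$ in $C\otimes_{\max}D$, with $x,y$ extreme. For each $g\in D^*$, extremality of $x$ gives $(\mathrm{id}\otimes g)\omega\in\mathbb Rx$. Since $D^*$ spans the dual space, $\omega\in x\otimes\operatorname{span}D$. By symmetry, $\omega\in\mathbb R\,x\otimes y$.

Call a state *elementary* if it lies in a sector and is a product of pure states of all the primes of that sector. Elementary states are pure and separable, and reversible transformations permute them.

If two parties are non-classical, [ALPP] gives an entangled state of these two. Tensoring with states of the others gives an entangled state of $K$. Hence $K$ has an entangled pure state, and this is not in the orbit of an elementary state. ∎

### Examples of primes

We first record a consequence of (P2). If $x\ne x'$ and $y\neq y'$, then

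$$x\otimes y\ \text{ and }\ x'\otimes y'\ \text{ generate a two-dimensional face of }C\otimes_{\min}D. \tag{5}$$

Indeed, let $(a,b)$ lie in the closure of this pair. If $b\ne y$ then $a=x'$, and if $b\neq y'$ then $a=x$. So $(a,b)$ is one of the two given points.

- An irreducible cone of dimension greater than 1 has dimension at least 3. So every irreducible cone whose dimension is between 3 and 8, or is a prime number, is prime. This includes the cones over all convex polygons other than triangles.
- The cone of positive semidefinite Hermitian $n\times n$ matrices, $n\geq2$, is irreducible and self-dual, and has no two-dimensional face. By (5), quantum systems are prime for both products.
- In a dichotomic system, $u-e$ spans an extreme ray of the dual cone for every ray-extreme effect $e$. In a maximal composite, $u\otimes u'-e\otimes e'$ has rank 2, so it spans no extreme ray of the dual cone. Non-classical dichotomic systems are irreducible [AR], and hence prime for $\otimes_{\max}$.
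- Non-classical boxworld systems are prime, by Section 7.

Theorem 2(a) therefore contains the triviality theorems of [GMCD, AS, AR], and allows arbitrary mixtures of these kinds of system.

The hypothesis in Theorem 2(b) must be placed on sectors, not just on whole systems. The system $J=\mathbb R_+\oplus(Q\otimes_{\max}Q)$ is not a composite, since its polynomial $1+Q^2$ does not factor. Yet $J\otimes_{\max}J$ has entangling reversible transformations.

## 7. Proof of Corollary 4

Let $B_i$ be the cone over the product of the outcome simplices of party $i$. The local polytope is a base of the minimal product of the $B_i$. The no-signalling polytope is a base of their maximal product (see [AS]). Its face lattice is therefore opposite to that of the minimal product of the $B_i^*$.

Fix $B=B_i$. The extreme rays of $B^*$ are the functionals $e_{a|x}$ giving the probability of outcome $a$ in measurement $x$. Their linear relations are generated by

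$$\sum_ae_{a|x}=\sum_ae_{a|x'}.$$

So the outcomes of any two measurements together form a circuit. Hence $B^*$ and $B$ are irreducible.

We show that both are combinatorially prime. Suppose one of them has the face lattice of $A\otimes_{\min}A'$, where $A,A'$ have dimensions $d,d'>1$. These cones are polyhedral, so the face lattice determines dimension, and $\dim B=dd'$. By Lemma 7 and Proposition 8, $A$ and $A'$ are irreducible. They therefore have at least $d+1$ and $d'+1$ extreme rays. A product of simplices is a simple polytope, which rules out both cases:

- Every proper face of $B^*$ is simplicial, but the proper face $A\otimes y$ is not.
- Each extreme ray of $B$ lies in exactly $dd'-1$ two-dimensional faces. By (5), each extreme ray of $A\otimes_{\min}A'$ lies in at least $dd'$.

By Theorem 3, every combinatorial automorphism of either polytope is given by a permutation $\sigma$ of the parties and combinatorial isomorphisms $B_i\to B_{\sigma(i)}$.

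Such an isomorphism matches the facets $\{e_{a|x}=0\}$ of the two products of simplices. It preserves the minimal families of facets with empty intersection, and these are exactly the outcome sets of the measurements. So it is a relabelling of measurements and outcomes. ∎
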